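\documentclass[11pt, a4paper]{article}

\usepackage{amsmath,amsthm,amssymb,url}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{claim*}{Claim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HG}{\mathrm{HG}}
\newcommand{\HGl}{\mathrm{HG}_{\mathrm{lin}}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Un}{\mathcal{D}}

\title{Linear hat guessing on random graphs, hyperplane covers, and minrank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The hat guessing number of a graph $G$ is the largest size of an alphabet $A$ admitting a function $f:A^n\to A^n$, defined on $G$, which fixes at least one coordinate of every state. Alon and Chizewer proved that it is $n^{1-o(1)}$ for the random graph $G(n,1/2)$, and asked whether it is $o(n)$. We settle this question for linear strategies, for which no sublinear bound had been published. With high probability, the linear hat guessing number of $G(n,1/2)$ lies between $(2-o(1))\log_2 n$ and $O(\log^2 n)$. Linear strategies are therefore superpolynomially weaker than general ones on almost all graphs. We first view a winning strategy as a cover by hyperplanes and show that it forces an induced subgraph of small minrank. We then exclude such subgraphs from the random graph. The question remains open for non-linear strategies.
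\end{abstract}

\section{Introduction} \label{sec:intro}

The following game was studied by Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL08}. A player sits on each vertex of a graph $G$ and wears a hat, whose colour is taken from an alphabet $A$ of size $q$. Every player sees the hats of her neighbours only, and all players simultaneously guess their own colours. A strategy is thus a network $f=(f_1,\dots,f_n):A^n\to A^n$ whose interaction graph is contained in $G$ \cite{Gad18}. It is winning if for every state $x$ there is a player $i$ with $f_i(x)=x_i$. The largest $q$ for which a winning strategy exists is the hat guessing number $\HG(G)$.

On the clique $K_n$ we have $\HG(K_n)=n$, and the optimal strategy is a checksum. It is natural to ask how far such algebraic strategies go on other graphs. For this purpose, Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST20} introduced the linear hat guessing number $\HGl(G)$, where $A$ is a finite field and $f$ is affine. They gave upper bounds on it for cycles, complete bipartite graphs and degenerate graphs, and in terms of the minimum rank of a graph. Alon and Chizewer \cite{AC22} then bounded it for complete multipartite graphs.

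The behaviour of a typical graph is much less well understood. Bosek, Dudek, Farnik, Grytczuk and Mazur \cite{BDFGM21} showed that, with high probability, $\HG(G(n,1/2))$ lies between $(2-o(1))\log_2 n$ and $n-(1+o(1))\log_2 n$. Alon and Chizewer raised the lower bound to $n^{1-o(1)}$ by means of a non-linear strategy, and asked whether the true value is $o(n)$ \cite[Section 5]{AC22}. Shurman and Sibley \cite{SS26} recently obtained the upper bound $(\frac{1+\sqrt5}{4}+o(1))n\approx 0.809n$. This is the best published upper bound that we know of, even when the players are restricted to linear strategies.

A linear strategy is a cover of a vector space by affine hyperplanes. Such covers have been studied in connection with the Alon--Jaeger--Tarsi conjecture \cite{AT89,Sze07,NPT21}. Nagy, Pach and Tomon \cite{NPT21} proved that if $m$ hyperplanes over $\F_q$ form an irredundant cover and their normals have rank $r$, then $m/r=\Omega(\log q/\log\log q)$. On the other hand, the work of Golovnev, Regev and Weinstein \cite{GRW18} on minrank suggests that $m/r=O(\log n)$ for strategies on the random graph. These two estimates are compatible with every $q\le n$, so that they give no information on $\HGl(G(n,1/2))$.

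In this paper, we answer the question of Alon and Chizewer for linear strategies. Firstly, we show in Theorem \ref{th:all} that a winning linear strategy over $\F_q$ forces an induced subgraph whose minrank is an $O(1/\sqrt q)$ fraction of its order. This rests on an inequality for irredundant covers (Theorem \ref{th:cover}), which we prove from scratch since we need it over every finite field. Secondly, we bound the minranks of all induced subgraphs of a random graph at once. We deduce in Theorem \ref{th:random} that, with high probability,
\[
	\HGl(G(n,p))=O\left(\frac{\log^2 n}{\log^2(1/p)}\right).
\]
For $p=1/2$, the linear hat guessing number is then at most quadratic in the clique number, whereas the unrestricted one is $n^{1-o(1)}$. We emphasise that we do not settle the question for non-linear strategies, and that a factor of order $\log n$ remains between our two bounds in the linear case.

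The paper has four further sections. Section \ref{sec:covers} translates strategies into covers and gives a criterion for a family of hyperplanes to leave a point uncovered. Section \ref{sec:rank} shows that this criterion is met after passing to a suitable quotient, and derives bounds valid for all graphs. Section \ref{sec:random} deals with random graphs. Section \ref{sec:comparison} compares our bounds with earlier ones.

\section{Linear strategies and hyperplane covers} \label{sec:covers}

\subsection{Graphs and their hat guessing numbers} \label{sec:graphs}

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$. A {\bf strategy} on $G$ over $A$ is a function $f:A^n\to A^n$ such that each $f_i$ depends only on the coordinates $x_j$ with $j$ adjacent to $i$. It is {\bf winning} if every $x\in A^n$ satisfies $f_i(x)=x_i$ for some $i$. It is {\bf linear} if $A=\F_q$ and each $f_i$ is affine. The {\bf linear hat guessing number} $\HGl(G)$ is the largest prime power $q$ such that $G$ has a winning linear strategy over $\F_q$; we set $\HGl(G)=1$ if there is none.

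\begin{example} \label{ex:clique}
Suppose that $G$ contains a clique on $q$ vertices, where $q$ is a prime power. Label these vertices by the elements of $\F_q$, and let player $i$ of the clique guess $i-\sum_{j\ne i}x_j$, the sum being over the clique. The player whose label is $\sum_j x_j$ is right, hence $\HGl(G)\ge q$.
\end{example}

A matrix $M\in\F_q^{n\times n}$ {\bf fits} $G$ if its diagonal entries are non-zero and $M_{ij}=0$ whenever $i$ and $j$ are distinct and non-adjacent. The least rank of such a matrix is the minrank of $G$ over $\F_q$ \cite{Hae81}. We write $M[R,C]$ for the submatrix with rows in $R$ and columns in $C$, and we set
\[
	\kappa(G,q):=\max\left\{\frac{|U|}{\rk M[U,U]} : \emptyset\ne U\subseteq[n],\ M\in\F_q^{n\times n}\text{ fits }G\right\}.
\]
This is the largest ratio between the order and the minrank of an induced subgraph of $G$.

By a hyperplane of an affine space, we mean the zero set of a non-constant affine function. The linear part of that function is its {\bf normal}. A cover of the space by hyperplanes is {\bf irredundant} if no proper subfamily is a cover. Its {\bf rank} is the dimension of the span of its normals.

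\begin{lemma} \label{lem:strategy}
If $G$ has a winning linear strategy over $\F_q$, then $q\le n$, and $\F_q^n$ has an irredundant cover of size $m$ and rank $r$ with $m/r\le\kappa(G,q)$.
\end{lemma}

\begin{proof}
Write $x-f(x)=Mx-b$. The matrix $M$ fits $G$, and player $i$ is right precisely on the hyperplane $H_i=\{x:(Mx)_i=b_i\}$. These $n$ hyperplanes cover $\F_q^n$ and each has density $1/q$, so $q\le n$. Let $U\subseteq[n]$ index a minimal subcover. Its rank is $\rk M[U,[n]]\ge\rk M[U,U]\ge|U|/\kappa(G,q)$.
\end{proof}

\subsection{The complex of a family of hyperplanes} \label{sec:complex}

Let $X$ be an affine space over $\F_q$, let $U$ be a finite totally ordered set, and let $(H_i)_{i\in U}$ be hyperplanes of $X$ with normals $(a_i)_{i\in U}$. Repetitions are allowed. For $I\subseteq U$, we write $H_I=\bigcap_{i\in I}H_i$ (so $H_\emptyset=X$) and we let $\langle I\rangle$ be the span of $\{a_i:i\in I\}$. We say that $I$ is {\bf independent} if $(a_i)_{i\in I}$ is linearly independent. A minimal dependent set is a {\bf circuit}.

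We count the uncovered points using broken circuits. The argument is due to Whitney \cite{Whi32} (see \cite{OT92} for arrangements), and we include it in order to fix the exact form that we need.

\begin{definition}[Complex of a family] \label{def:complex}
An index $j\in U$ is {\bf active} for $I\subseteq U$ if $H_{I_{>j}}\subseteq H_j$, where $I_{>j}=\{i\in I:i>j\}$. A set $I$ is a {\bf face} if $H_I\ne\emptyset$ and no index is active for $I$. The set of faces is denoted as $\Delta$.
\end{definition}

\begin{proposition} \label{prop:whitney}
The following hold.
\begin{enumerate}
	\item The empty set is a face, subsets of faces are faces, and faces are independent.
	\item If $B$ is a minimal non-face, then either $B$ is a circuit, or $B\cup\{g\}$ is a circuit for some $g\notin B$.
	\item The proportion of points of $X$ lying on no $H_i$ is $\sum_{I\in\Delta}(-1/q)^{|I|}$.
\end{enumerate}
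\end{proposition}

\begin{proof}
The first two assertions of 1 are clear. Suppose that $H_I\ne\emptyset$ and that $I$ contains a circuit, with least element $j$. The function defining $H_j$ is constant on $H_{I_{>j}}$ and vanishes on $H_I$. Hence $j$ is active, and $I$ is not a face.

Let $B$ be a minimal non-face. If $B$ is dependent, then it is a circuit by 1. Otherwise $H_B\ne\emptyset$, so some $g$ is active for $B$ and $a_g\in\langle B_{>g}\rangle$. Let $B'\subseteq B_{>g}$ be the support of the expansion of $a_g$. The function defining $H_g$ is constant on $H_{B'}$ and vanishes on $H_B$, so $g$ is active for $B'$. By minimality $B'=B$, which proves 2.

By inclusion--exclusion, the proportion in 3 is the sum of $(-1)^{|I|}|H_I|/|X|$ over all $I$ with $H_I\ne\emptyset$. Suppose that $j$ is active for $I$. Adding $j$ to $I$, or removing it, changes neither $H_I$ nor any $H_{I_{>k}}$, and hence preserves the set of active indices. Doing so with the least active index is a sign-reversing involution. Only the faces remain, and for those $|H_I|/|X|=q^{-|I|}$.
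\end{proof}

\subsection{A criterion for uncovered points} \label{sec:criterion}

We now give a sufficient condition for the alternating sum above to be positive. For any face $T$, let
\begin{align*}
	\Res(T)&:=\{B\setminus T : B\text{ is a minimal non-face and }B\cap T\ne\emptyset\},\\
	\Un(T)&:=\{D\in\Delta : D\text{ is a union of members of }\Res(T)\}.
\end{align*}
The members of $\Res(T)$ are non-empty, and $\Un(T)$ contains the empty union. If $I$ is a face disjoint from $T$, then $I\cup T$ is a face if and only if $I$ contains no member of $\Res(T)$.

The next lemma is proved by an induction on ratios of partition functions. This method is classical for the independence polynomial of a graph \cite{She85,SS05}; see \cite{Sok01} for chromatic polynomials and \cite{GMPST24} for hypergraphs of bounded degree.

\begin{lemma} \label{lem:criterion}
Suppose that $q\ge4$ and that every face $T$ satisfies
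\begin{equation} \label{eq:criterion}
	\sum_{D\in\Un(T)}\left(\frac8q\right)^{|D|}\le 2^{|T|}.
\end{equation}
Then the hyperplanes $H_i$ do not cover $X$.
\end{lemma}

\begin{proof}
Let $z=-1/q$. For any $S\subseteq U$ and any face $T$ disjoint from $S$, set
\[
	P(S\mid T):=\sum_{I\subseteq S,\ I\cup T\in\Delta}z^{|I|},\qquad P(S):=P(S\mid\emptyset).
\]
We prove by induction on $|S|$ that
\begin{enumerate}
	\item[(a)] $P(S)>0$, and $P(S\setminus\{e\})\le 2P(S)$ for all $e\in S$;
	\item[(b)] $|P(S\mid T)|\le 2^{|T|}P(S)$ for all faces $T$ disjoint from $S$.
\end{enumerate}
Both hold for $S=\emptyset$, since then $P(S\mid T)=1$.

Let $e\in S$ and $S'=S\setminus\{e\}$. If $\{e\}$ is not a face, then $P(S)=P(S')$. Otherwise, (b) for $S'$ gives
\[
	P(S)=P(S')+zP(S'\mid\{e\})\ge\left(1-\frac2q\right)P(S')\ge\frac12P(S')>0.
\]
This proves (a) for $S$.

We turn to (b). For $I\subseteq S$, let $\varphi(I)$ be $1$ if $I$ contains no member of $\Res(T)$, and $0$ otherwise. By M\"obius inversion,
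\[
	\varphi(I)=\sum_{D\subseteq I}\gamma(D),\qquad\text{where}\quad\gamma(D)=\sum_{D'\subseteq D}(-1)^{|D\setminus D'|}\varphi(D').
\]
Clearly $|\gamma(D)|\le2^{|D|}$. If some $d\in D$ belongs to no member of $\Res(T)$ contained in $D$, then the terms of $\gamma(D)$ cancel in pairs, by adding or removing $d$. Therefore, $\gamma(D)=0$ unless $D$ is a union of members of $\Res(T)$, and
\[
	P(S\mid T)=\sum_{I\in\Delta,\ I\subseteq S}\varphi(I)z^{|I|}=\sum_{D\in\Un(T),\ D\subseteq S}\gamma(D)\,z^{|D|}\,P(S\setminus D\mid D).
\]
For $D\ne\emptyset$, we apply (b) to $S\setminus D$ and then (a) $|D|$ times, which yields
\[
	|P(S\setminus D\mid D)|\le2^{|D|}P(S\setminus D)\le4^{|D|}P(S).
\]
The resulting inequality is trivial for $D=\emptyset$. Thus
\[
	|P(S\mid T)|\le P(S)\sum_{D\in\Un(T)}\left(\frac8q\right)^{|D|}\le2^{|T|}P(S),
\]
which completes the induction. Finally, $P(U)$ is the proportion of uncovered points by Proposition \ref{prop:whitney}, and it is positive.
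\end{proof}

\section{Rank and irredundant covers} \label{sec:rank}

Condition \eqref{eq:criterion} can fail even when the normals have large rank, for instance if one normal lies in many short circuits. We show in this section that all such obstructions are removed by factoring out one proper subspace.

\subsection{Balanced families} \label{sec:balanced}

Let $(a_i)_{i\in U}$ be non-zero vectors spanning a space $V$, and let $0<\rho<1$. For any subspace $E\subseteq V$, we denote by $\nu(E)$ the number of indices $i$ with $a_i\in E$. A set $J\subseteq U$ is {\bf independent modulo $E$} if the images of $(a_j)_{j\in J}$ in $V/E$ are linearly independent. We set
\[
	W(E):=\sum_{J\text{ independent modulo }E}\rho^{|J|}\,(1-\rho)^{\nu(E+\langle J\rangle)}.
\]

\begin{definition}[Balanced family] \label{def:balanced}
The family $(a_i)_{i\in U}$ is {\bf $\rho$-balanced} if $W(E)\ge2^{-\frac12\dim E}\,W(0)$ for all subspaces $E$ of $V$.
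\end{definition}

We obtain a balanced family by an extremal choice, in the spirit of the choice of a core in the proof of the improved sunflower lemma \cite{ALWZ21}.

\begin{lemma} \label{lem:quotient}
Let $m=|U|\ge1$, $r=\dim V$ and $\rho=r/(8m)$. There is a subspace $F\ne V$ such that the images in $V/F$ of the vectors $a_i\notin F$ form a $\rho$-balanced family.
\end{lemma}

\begin{proof}
Choose $F$ minimising $2^{\frac12\dim F}\,W(F)$. We have $W(0)\le(1+\rho)^m$ and $W(V)=(1-\rho)^m$. Since $\rho\le1/8$,
\[
	\frac{W(0)}{W(V)}\le\left(1+\frac{2\rho}{1-\rho}\right)^m\le e^{16\rho m/7}=e^{2r/7}<2^{r/2}.
\]
Hence $F\ne V$. Let $W'$ be the function associated with the images of the vectors $a_i\notin F$. For every subspace $E\supseteq F$, we have $W(E)=(1-\rho)^{\nu(F)}W'(E/F)$. The minimality of $F$ then gives
\[
	\frac{W'(E/F)}{W'(0)}=\frac{W(E)}{W(F)}\ge2^{-\frac12\dim(E/F)}.\qedhere
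\]
\end{proof}

We now return to the notation of Section \ref{sec:covers}.

\begin{lemma} \label{lem:count}
If the normals of $(H_i)_{i\in U}$ form a $\rho$-balanced family, then every face $T$ satisfies
\[
	\sum_{D\in\Un(T)}\left(\frac{\rho^2}{2}\right)^{|D|}\le2^{|T|}.
\]
\end{lemma}

\begin{proof}
The idea is to associate disjoint events to the sets $D$ and to bound their probabilities from below. Choose an independent set $I\subseteq U$ at random, with probability
\[
	\mu(I):=\frac{\rho^{|I|}(1-\rho)^{\nu(\langle I\rangle)}}{W(0)}.
\]
Keep each element of $I$ independently with probability $\rho$, and call the result $I'$. Let $D^*$ be the union of all members of $\Res(T)$ contained in $I'$.

Fix $D\in\Un(T)$ and let $E=\langle T\cup D\rangle$. For any set $J$ which is independent modulo $E$, let
\[
	N(J):=\nu(E+\langle J\rangle)-\nu(\langle J\rangle).
\]
Such a set $J$ is disjoint from $T\cup D$. Moreover, $D\cup J$ is independent, because $D$ is a face. Since $\langle D\cup J\rangle\subseteq E+\langle J\rangle$, we have
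\begin{equation} \label{eq:mu}
	\mu(D\cup J)\ge\rho^{|D|}(1-\rho)^{N(J)}\mu(J).
\end{equation}

The sum $E+\langle J\rangle$ is direct. Consider the indices $g$ such that $a_g$ belongs to this sum, but neither to $E$ nor to $\langle J\rangle$; there are at most $N(J)$ of them. For each one, write $a_g=u+\sum_{j\in J}t_ja_j$ with $u\in E$, and select one index $j$ with $t_j\ne0$. Let $J_0$ be the set of selected indices, so that $|J_0|\le N(J)$.

\begin{claim*}
If $D\subseteq I'\subseteq D\cup(J\setminus J_0)$, then $D^*=D$.
\end{claim*}

We have $D\subseteq D^*$, because $D$ is a union of members of $\Res(T)$. For the converse, let $B$ be a minimal non-face such that $B\cap T\ne\emptyset$ and $B\setminus T\subseteq I'$, and suppose that $B\cap J\ne\emptyset$. Note that $a_i\in E$ for all $i\in B\setminus J$. If $B$ were a circuit, then a non-trivial combination of $(a_j)_{j\in J}$ would lie in $E$, which is impossible. By Proposition \ref{prop:whitney}, $B\cup\{g\}$ is thus a circuit for some $g\notin B$, and
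\[
	a_g=\sum_{i\in B\setminus J}t_ia_i+\sum_{j\in B\cap J}t_ja_j
\]
with all coefficients non-zero. The set $B$ is independent and meets both $T$ and $J$, so both sums are non-zero. Hence $a_g$ belongs neither to $E$ nor to $\langle J\rangle$, and the index selected for $g$ lies in $B\cap J\subseteq I'$. This contradicts $I'\cap J_0=\emptyset$. Therefore $B\setminus T\subseteq D$, and the claim is proved.

Given $I=D\cup J$, the hypothesis of the claim holds with probability at least $\rho^{|D|}(1-\rho)^{N(J)}$. We sum over all $J$ independent modulo $E$, and use \eqref{eq:mu}. As $\sum_J\mu(J)\le1$, the Cauchy--Schwarz inequality gives
\begin{align*}
	\Pr(D^*=D)&\ge\rho^{2|D|}\sum_J\mu(J)(1-\rho)^{2N(J)}\\
	&\ge\rho^{2|D|}\left(\sum_J\mu(J)(1-\rho)^{N(J)}\right)^2\\
	&=\rho^{2|D|}\left(\frac{W(E)}{W(0)}\right)^2\\
	&\ge\rho^{2|D|}\,2^{-|T|-|D|},
\end{align*}
where the last step uses the balance condition and $\dim E\le|T|+|D|$. The result follows from $\sum_D\Pr(D^*=D)\le1$.
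\end{proof}

\subsection{Bounds on the linear hat guessing number for all graphs} \label{sec:all}

\begin{theorem} \label{th:cover}
If $\F_q^n$ has an irredundant cover of size $m$ and rank $r$, then $q<1024\,(m/r)^2$.
\end{theorem}

\begin{proof}
Let $\rho=r/(8m)$ and suppose that $q\ge1024(m/r)^2=16/\rho^2$. Let $V$ be the span of the normals, and let $F\ne V$ be given by Lemma \ref{lem:quotient}. The hyperplanes whose normals belong to $F$ form a proper subfamily. By irredundancy, some point $x^0$ lies on none of them. Consider the affine space
\[
	X:=\{x\in\F_q^n : u(x)=u(x^0)\text{ for all }u\in F\}.
\]
It is disjoint from every hyperplane whose normal belongs to $F$, so it is covered by the others. Each of the latter meets $X$ in a hyperplane of $X$, whose normal is the image of $a_i$ modulo $F$. These normals form a $\rho$-balanced family. Since $8/q\le\rho^2/2$, Lemma \ref{lem:count} shows that \eqref{eq:criterion} holds. By Lemma \ref{lem:criterion}, $X$ is not covered, a contradiction.
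\end{proof}

Combining this with Lemma \ref{lem:strategy}, we obtain our general bound.

\begin{theorem} \label{th:all}
If $G$ has a winning linear strategy over $\F_q$, then $q<1024\,\kappa(G,q)^2$.
\end{theorem}

\begin{corollary} \label{cor:chi}
Every graph $G$ with chromatic number $\chi$ satisfies $\HGl(G)<1024\,\chi^2$.
\end{corollary}

\begin{proof}
Every set $U$ of vertices contains at least $|U|/\chi$ pairwise non-adjacent vertices. In any matrix fitting $G$, they index a non-singular diagonal submatrix. Thus $\kappa(G,q)\le\chi$ for all $q$.
\end{proof}

\section{Strategies on random graphs} \label{sec:random}

\subsection{The minrank of all induced subgraphs} \label{sec:minrank}

The minrank of $G(n,p)$ is of order $n\log(1/p)/\log n$. This was proved for finite fields in \cite{GRW18} and for arbitrary fields in \cite{ABGMM20}. Theorem \ref{th:all} requires a bound for all induced subgraphs and all fields of order at most $n$ simultaneously. The sparse basis argument of \cite{GRW18} gives this too, as we now verify.

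\begin{proposition} \label{prop:kappa}
Fix $\epsilon>0$, let $1/n\le p\le1-\epsilon$, and let $K=100\log n/\log(1/p)$. With high probability, $G=G(n,p)$ satisfies $\kappa(G,q)<K$ for all prime powers $q\le n$.
\end{proposition}

\begin{proof}
Note that $K\ge100$. Let $M$ be a matrix over $\F_q$, with $q\le n$, whose rows and columns are indexed by a set $U\subseteq[n]$ and whose diagonal entries are non-zero. Let $m=|U|$, $k=\rk M$ and $t=m/k$. We say that $M$ is {\em bad} if $t\ge K$ and every principal submatrix of order $j$ has rank at least $j/t$. If $\kappa(G,q)\ge K$, then a submatrix attaining the maximum in the definition of $\kappa(G,q)$ is bad and fits $G[U]$. It therefore suffices to show that, with high probability, no bad matrix fits the corresponding subgraph of $G$. Let $M$ be bad, and let $s$ be its number of non-zero entries.

We first bound the probability that $M$ fits $G[U]$. Let $\Gamma$ be the graph on $U$ in which distinct $i$ and $j$ are adjacent if $M_{ij}\ne0$ or $M_{ji}\ne0$. It has between $(s-m)/2$ and $s-m$ edges. Any set of pairwise non-adjacent vertices of $\Gamma$ indexes a non-singular diagonal submatrix. By Tur\'an's theorem,
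\[
	k\ge\frac{m}{2(s-m)/m+1}\ge\frac{m^2}{2s},
\]
whence
\begin{equation} \label{eq:s}
	s\ge\frac{mt}{2}\ge\frac{mK}{2}\ge\frac{K^2}{2}.
\end{equation}
In particular $s\ge2m$, so $\Gamma$ has at least $s/4$ edges. Thus $M$ fits $G[U]$ with probability at most $p^{s/4}=n^{-25s/K}$.

We next show that $M$ has a sparse row basis. Order the rows so that their numbers of non-zero entries satisfy $w_1\le\dots\le w_m$, and let $j_1<\dots<j_k$ be the positions of the basis chosen greedily in this order. The first $j_i-1$ rows have rank $i-1$. Since $M$ is bad, their rank is also at least $(j_i-1)/t$, and hence $j_i-1\le(i-1)t$. It follows that $w_{j_i}\le w_{\lceil y\rceil}$ for all $y\in((i-1)t,it]$, and
\[
	t\sum_{i=1}^kw_{j_i}\le\int_0^mw_{\lceil y\rceil}\,dy=s.
\]
Therefore, there is a row basis $R$ containing at most $s/K$ non-zero entries. Similarly, there is a column basis $C$ containing at most $s/K$ non-zero entries.

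We can now count the bad matrices with $s$ non-zero entries. The submatrix $M[R,C]$ is invertible, and
\[
	M=M[U,C]\,M[R,C]^{-1}\,M[R,U].
\]
Hence $M$ is determined by $q$, the sets $U$, $R$ and $C$, and the positions and values of the non-zero entries in the two bases. Let $h=\lfloor2s/K\rfloor$. There are at most $h$ such entries, and $|R|=|C|\le m\le h$ by \eqref{eq:s}. The number of choices is thus at most
\[
	n\,(n+1)^{3h}\,(n^3+1)^h\le n^{11h}\le n^{22s/K}.
\]
By the union bound, the probability that some bad matrix fits is at most
\[
	\sum_{s\ge K^2/2}n^{-3s/K}\le\frac{n^{-3K/2}}{1-n^{-3/K}}\le\frac{n^{-150}}{1-(1-\epsilon)^{3/100}},
\]
which tends to zero.
\end{proof}

\subsection{Bounds on the linear hat guessing number of random graphs} \label{sec:random_bounds}

\begin{theorem} \label{th:random}
Fix $\epsilon>0$ and let $1/n\le p\le1-\epsilon$. With high probability,
\[
	\HGl(G(n,p))<2\cdot10^7\left(\frac{\log n}{\log(1/p)}\right)^2.
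\]
In particular, with high probability,
\[
	(2-o(1))\log_2n\le\HGl(G(n,1/2))\le O(\log^2n).
\]
\end{theorem}

\begin{proof}
Let $G$ satisfy the conclusion of Proposition \ref{prop:kappa}. If $G$ has a winning linear strategy over $\F_q$, then $q\le n$ by Lemma \ref{lem:strategy}, and hence $q<1024K^2$ by Theorem \ref{th:all}. This is the upper bound.

For the lower bound, $G(n,1/2)$ contains a clique on $\omega=(2-o(1))\log_2n$ vertices with high probability \cite{Bol01}. By the prime number theorem, there is a prime between $(1-o(1))\omega$ and $\omega$, and Example \ref{ex:clique} applies.
\end{proof}

\begin{corollary} \label{cor:sparse}
For every fixed $0<\alpha\le1$, with high probability $\HGl(G(n,n^{-\alpha}))<2\cdot10^7/\alpha^2$.
\end{corollary}

\section{Comparison between bounds} \label{sec:comparison}

The table below collects the bounds for $G(n,1/2)$, all of which hold with high probability.

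\begin{center}
\begin{tabular}{lll}
\hline
Strategies & Lower bound & Upper bound\\
\hline
Arbitrary & $n^{1-o(1)}$ \cite{AC22} & $(0.809\ldots+o(1))n$ \cite{SS26}\\
Linear, previously & $(2-o(1))\log_2n$ & $(0.809\ldots+o(1))n$ \cite{SS26}\\
Linear, Theorem \ref{th:random} & $(2-o(1))\log_2n$ & $O(\log^2n)$\\
\hline
\end{tabular}
\end{center}

We make two remarks on these results. Firstly, the strategy of \cite{AC22} is played on a book, that is, a clique of order $(1+o(1))\log n/\log\log n$ joined to a large set of pairwise non-adjacent vertices. By Corollary \ref{cor:chi}, every winning linear strategy on that subgraph has $o(\log^2n)$ colours. Theorem \ref{th:random} shows that no other part of the random graph does substantially better. Corollary \ref{cor:chi} also applies to the complete $k$-partite graph with parts of size $n$, for which the bound given in \cite{AC22} is $(c\log(nk))^k$.

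Secondly, the exponent $2$ in Theorem \ref{th:random} comes only from Theorem \ref{th:cover}, and the latter cannot be improved to $q=O(m/r)$ over all fields. This is shown by the following classical cover, which arises from a binary subgeometry (see \cite{BB66,Jaf26}).

\begin{example} \label{ex:subgeometry}
Let $q=2^e$, and consider the hyperplanes $\sum_{i\in I}x_i=0$ of $\F_q^{e+1}$, for all non-empty $I\subseteq[e+1]$. They form a cover, because any $e+1$ elements of $\F_q$ are linearly dependent over $\F_2$. This cover is irredundant, because every non-zero vector of $\F_2^{e+1}$ spans the kernel of some $\F_2$-linear map onto $\F_q$. Here $m/r=(2q-1)/(e+1)$, so that $q$ is of order $(m/r)\log(m/r)$.
\end{example}

An inequality between $q$ and $m/r$, valid over all fields, will therefore not suffice to close the gap in Theorem \ref{th:random} by our route. We expect nonetheless that cliques are optimal up to a constant factor.

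\begin{question} \label{q:linear}
Is $\HGl(G(n,1/2))=O(\log n)$ with high probability?
\end{question}

Finally, linearity is used throughout Section \ref{sec:rank}, and the lower bound of \cite{AC22} shows that it cannot be dispensed with. The original question of Alon and Chizewer is left open.

\begin{question}[\cite{AC22}] \label{q:general}
Is $\HG(G(n,1/2))=o(n)$ with high probability?
\end{question}

\end{document}
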